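\documentclass[journal,twocolumn]{IEEEtran}
\usepackage{amsmath,amssymb,bm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\Code}{\mathbb{C}}
\newcommand{\Hin}{H_{\mathrm{in}}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\JJ}{\mathcal{J}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\RR}{\mathcal{R}}
\newcommand{\rank}{\mathsf{rank}}
\newcommand{\wt}{\mathsf{w}}
\newcommand{\tO}{\tilde{O}}

\title{Efficient Decoding of Combined \\ Block--Symbol Errors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Roth and Vontobel constructed array codes that correct block errors and
erasures together with symbol errors and erasures, and left their
efficient decoding open. When the two constituent codes are generalized
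Reed--Solomon (GRS) or alternant codes, we decode every guaranteed pattern
in polynomial time. For GRS constituents with proportional parameters, the
expected time can be made quasi-linear. When the constituent that protects
the symbols is arbitrary, decoding is polynomial as long as its distance
$\delta$ does not exceed the distance $d$ of the other constituent. Unless
$\mathrm{NP}=\mathrm{RP}$, this range cannot be extended to
$\delta\le d^{1+\epsilon}$, even with oracles that decode the constituents.
\end{abstract}

\begin{IEEEkeywords}
Alternant code, decoding, generalized Reed--Solomon (GRS) code,
NP-hardness, phased burst error, symbol error.
\end{IEEEkeywords}

\section{Introduction}

A memory may lose whole blocks of cells and, at the same time, isolated
cells. If the memory is drawn as an $m\times n$ array over $F=\GF(q)$, the
first kind of fault corrupts columns and the second corrupts single
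entries. Roth and Vontobel~\cite{RV} proposed for this setting a code
$\Code=(\code,\Hin)$. It is built from a code $\code$ of length $n$ and
distance $d$, and from an $m\times mn$ parity-check matrix $\Hin$ of a code
of distance at least $\delta$, which we call the \emph{symbol code}. Their
main theorem says that $\tau$ block errors, $\rho$ block erasures,
$\vartheta$ symbol errors, and $\varrho$ symbol erasures are correctable if
\begin{align}
\label{eq:range}
2\tau+\rho\le d-2
\quad\text{and}\quad
2\vartheta+\varrho\le\delta-1 \; .
\end{align}
The proof gives uniqueness but no efficient algorithm. Finding one was left
open, even when both constituents are generalized Reed--Solomon (GRS) codes.
For parameters proportional to $n$, the running time hoped for
in~\cite[Section~IV]{RV} is $O(n^3)$.

In this paper, we prove the following for GRS codes $\code$.
\begin{itemize}
\item
If the symbol code is a GRS or alternant code, then the entire
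range~\eqref{eq:range} can be decoded in deterministic polynomial time
(Theorem~\ref{thm:main}). There is no further condition on the parameters
or on the error locations.
\item
If the symbol code is a GRS code, $m=O(n)$, and $d-\rho=\Omega(n)$, then
an expected number of $n^2\log^{O(1)}q$ field operations suffices
(Theorem~\ref{thm:fast}). For $m=\Theta(n)$, this is the size of the array
up to logarithmic factors.
\item
For an \emph{arbitrary} symbol code, the entire range~\eqref{eq:range} can
be decoded in polynomial time if $\delta-\varrho\le d-\rho+O(1)$
(Theorem~\ref{thm:arbitrary}). No decoder for the symbol code is used.
\item
Unless $\mathrm{NP}=\mathrm{RP}$, no polynomial-time algorithm handles all
symbol codes with $\delta\le d^{1+\epsilon}$, even if it is given an oracle
that decodes the symbol code (Theorem~\ref{thm:hard}). In particular, the
decoding of $\Code$ has no efficient black-box reduction to the decoding of
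its constituents.
\end{itemize}

\subsection{Paper Overview}

Section~\ref{sec:code} recalls the construction and solves a simplified
decoding problem, in which some information on the symbol errors is given.
Section~\ref{sec:alternant} contains the decoders for alternant symbol
codes. Section~\ref{sec:arbitrary} treats arbitrary symbol codes. The
proofs of two lemmas are deferred to the appendices.

\subsection{Related Work}

Three decoders for $\Code$ appear in~\cite{RV}. The first applies the
Guruswami--Sudan algorithm~\cite{GS} to the interleaving of $\code$. In the
absence of erasures, it requires $d\ge2\sqrt{\delta n}-\delta$
\cite[Theorem~18]{RV}. Its analysis also presupposes $\delta\le n$, so it
applies only when $\delta\le d^2/n$. The other two are for GRS symbol
codes. One allows no symbol errors, and the other requires, among other
things, that at most one column contain several symbol errors. In addition,
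for one special choice of locators, $\Code$ is itself a GRS code
\cite[Example~12]{RV}.

We know of no later decoder for these codes. Bitzer
\emph{et al.}~\cite{BDRY} gave bounds and generalized concatenated
constructions for a related error model, and Golowich and
Guruswami~\cite{GG} gave a decoder for the related family of dual tensor
products of Reed--Solomon codes. Reed--Solomon codes over large prime fields
can now be list decoded up to capacity~\cite{BCPZZ,Jeronimo}. However, a
list decoder for $\code$ counts each isolated symbol error as a column
error. Even at capacity it needs $\tau+\vartheta<d$, and so it cannot go
beyond $\delta\approx d$.

Our tools have the following origins. The test in
Section~\ref{sec:polynomial} belongs to the method of error-correcting
pairs of Pellikaan~\cite{Pellikaan} and K\"otter~\cite{Koetter}. The use of
the rank of the error array goes back to Metzner and
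Kapturowski~\cite{MK}, and we rely on the form that it takes in~\cite{RV}.
Section~\ref{sec:greedy} adapts the averaging argument of Forney's
generalized minimum distance (GMD) decoding~\cite{Forney}. It also confines
the errors to small subspaces, in the spirit of linear-algebraic list
decoding~\cite{GW}. The hardness proof starts from a code with an isolated
light codeword. We obtain it from the rank gap of Austrin and
Khot~\cite{AK} and Bhattiprolu \emph{et al.}~\cite{BGLR}, followed by a
symmetric tensor power. Symmetric tensors are used by Kudria and
Luo~\cite{KL} in their work on the hardness of unique shortest vectors and
bounded-distance decoding, and we claim no novelty for this ingredient.

\subsection{Notation}

Column $j$ of an array $E$ is $E_j$. A \emph{position} $p$ is an index of an
entry of an $m\times n$ array, and $\bm h_p$ is the corresponding column of
$\Hin$. We write $P_a$ for the space of polynomials in $F[x]$ of degree at
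most $a$, and $P_{a,b}$ for the space of polynomials in $F[x,y]$ with
$\deg_x\le a$ and $\deg_y\le b$. The running time of a decoder is its number
of field operations, and $\tO(\cdot)$ hides factors that are polynomial in
$\log n$ and $\log q$.

\section{Code Construction and a \\ Simplified Decoding Problem}
\label{sec:code}

Section~\ref{sec:model} fixes the setting. In Section~\ref{sec:rank} we
present the step with which all our decoders end.

\subsection{Channel Model and Code Definition}
\label{sec:model}

\begin{definition}[{\cite[Definition~4]{RV}}]
\label{def:code}
Let $\code$ be a linear code of length $n$ and distance $d$ over $F$. Let
$\Hin=(H_0\,|\,\cdots\,|\,H_{n-1})$ be a matrix over $F$ such that (a) any
$\delta-1$ columns are linearly independent, and (b) each $H_j$ is an
invertible $m\times m$ matrix. An $m\times n$ array $\Gamma$ belongs to
$\Code=(\code,\Hin)$ if all rows of
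$(H_0\Gamma_0\,|\,\cdots\,|\,H_{n-1}\Gamma_{n-1})$ belong to $\code$.
\end{definition}

The decoder receives $\Upsilon=\Gamma+\EE$, where $\Gamma\in\Code$. It is
also given $\rho\le d-2$ erased columns and a set $\RR$ of
$\varrho\le\delta-1$ erased positions in the other columns. From now on,
\begin{align*}
\tau=\Bigl\lfloor\frac{d-2-\rho}{2}\Bigr\rfloor \; ,\qquad
\vartheta=\Bigl\lfloor\frac{\delta-1-\varrho}{2}\Bigr\rfloor \; .
\end{align*}
The array $\EE$ is \emph{admissible} if, for some set $\JJ$ of at most
$\tau$ columns, the set $\LL$ of non-erased positions outside these columns
where $\EE$ is nonzero has size at most $\vartheta$. We fix such sets $\JJ$
and $\LL$, which are unknown to the decoder.

By~\cite[Theorem~5]{RV}, at most one codeword differs from $\Upsilon$ by an
admissible array. Admissibility is easy to test: ignore the erased entries,
remove the $\tau$ heaviest columns, and count what remains. Hence a decoder
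only has to produce a short list that contains $\Gamma$.

Throughout, $\code$ is a GRS code with distinct locators $\alpha_j$. We
make the following simplifications.
\begin{itemize}
\item
We may extend $F$, since this preserves (a) and (b). Thus
Theorems~\ref{thm:main} and~\ref{thm:arbitrary} also cover alternant codes
$\code$, with $d$ the designed distance. We may also assume that the
locators are nonzero, since translating them does not change $\code$.
\item
We puncture the erased columns, and restore them at the end by erasure
decoding of $\code$. After dropping at most one parity check, we have
$\rho=0$ and $d=2\tau+2$.
\item
We absorb the column multipliers of $\code$ into the $H_j$.
\end{itemize}
Let $E_j=H_j\EE_j$. The decoder then knows the \emph{syndrome}
\begin{align}
\label{eq:S}
S(f)=\sum_jf(\alpha_j)H_j\Upsilon_j=\sum_jf(\alpha_j)E_j \; ,
\quad f\in P_{2\tau} \; .
\end{align}
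We write $\alpha_p=\alpha_j$ for positions $p$ in column $j$, and
\begin{align*}
\Lambda(x)=\prod_{j\in\JJ}(x-\alpha_j) \; .
\end{align*}

\subsection{Decoding with Rank Constraints}
\label{sec:rank}

\begin{definition}
A \emph{marking} is a list of linearly independent vectors in $F^m$, called
\emph{marks}, each of which is assigned to a column. A column $j\notin\JJ$
is \emph{uncovered} if $E_j$ is not in the span of the marks assigned
to~$j$.
\end{definition}

For instance, the \emph{erasure marking} consists of the vectors $\bm h_p$,
$p\in\RR$, each assigned to the column of $p$. It has at most $|\LL|$
uncovered columns.

We use the following result of~\cite[Section~II-B]{RV}. An array with $t$
nonzero columns and rank $\mu$ can be computed in polynomial time from the
syndromes of its rows with respect to $\code$, provided that
\begin{align}
\label{eq:FT}
2t\le d+\mu-2=2\tau+\mu \; .
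\end{align}

\begin{lemma}
\label{lem:rank}
Suppose that a marking has $u$ uncovered columns, and that the columns of
$E$ span a space of dimension at least $2u$ modulo the marks. Then $E$ can
be computed from $S$ and the marking in polynomial time.
\end{lemma}

\begin{IEEEproof}
Change the basis of $F^m$ so that the marks are unit vectors, and let
$\bar E$ consist of the rows of $E$ that correspond to no mark. The set $Q$
of nonzero columns of $\bar E$ contains only columns of $\JJ$ and uncovered
columns. Therefore
\begin{align*}
2u\le\rank(\bar E)\le|Q|\le\tau+u \; ,
\end{align*}
so \eqref{eq:FT} holds for $\bar E$ and we can find $Q$. In each row of $E$,
declare as erased the set $Q$ and, if the row corresponds to a mark, the
column of that mark. At most $\tau+u-|Q|$ errors remain, and
\begin{align*}
2(\tau+u-|Q|)+|Q|+1\le2\tau+1=d-1 \; .
\end{align*}
An error--erasure decoder for $\code$ thus recovers the row. Note that if
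$u=0$, then the empty set can be used in place of $Q$.
\end{IEEEproof}

\section{Decoding Algorithms for \\ Alternant Symbol Codes}
\label{sec:alternant}

In this section, the symbol code is contained in a GRS code of distance
$\delta$ over an extension field, which we rename $F$. This covers the GRS
and BCH constructions in Examples~11 and~14 of~\cite{RV}.
Section~\ref{sec:polynomial} gives a decoder for all parameters, and
Section~\ref{sec:fast} accelerates it.

\subsection{Polynomial-Time Decoding Algorithm}
\label{sec:polynomial}

By assumption, there are distinct elements $\beta_p$ and nonzero elements
$v_p$ such that the vectors $(v_p\beta_p^h)_p$, $0\le h\le\delta-2$, lie in
the row span of $\Hin$. Write $f(p)=f(\alpha_p,\beta_p)$. Every
$\Gamma\in\Code$ then satisfies $\sum_pv_p\Gamma_pf(p)=0$ for all
$f\in P_{2\tau,\delta-2}$. Put
\begin{align*}
v'_p=v_p\prod_{p'\in\RR}(\beta_p-\beta_{p'}) \; ,\qquad
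e_p=v'_p\EE_p \; .
\end{align*}
Since $\varrho+2\vartheta-1\le\delta-2$, the decoder knows
\begin{align}
\label{eq:sigma}
\sigma(f)=\sum_pe_pf(p)=\sum_pv'_p\Upsilon_pf(p)
\end{align}
for all $f\in P_{2\tau,2\vartheta-1}$. Outside the columns of $\JJ$, the
support of $(e_p)$ is exactly $\LL$.

The next lemma finds the error value at any position outside the columns of
$\JJ$, without finding $\JJ$. It says nothing about positions inside these
columns, but a wrong correction there does no harm.

\begin{lemma}
\label{lem:key}
Let $\vartheta\ge1$, and let $p$ be a position outside the columns of $\JJ$.
Consider the linear equations
\begin{align}
\label{eq:key}
\sigma(f\tilde f)=\tilde f(p)
\quad\text{for all }\tilde f\in P_{\tau,\vartheta}
\end{align}
in the unknown $f\in P_{\tau,\vartheta-1}$. They are solvable if and only if
$e_p\ne0$, and every solution satisfies $e_pf(p)=1$.
\end{lemma}

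\begin{IEEEproof}
The polynomial
\begin{align*}
B(x,y)=\Lambda(x)\prod_{p'\in\LL\setminus\{p\}}(y-\beta_{p'})
\end{align*}
lies in $P_{\tau,\vartheta}$. It is nonzero at $p$ and vanishes at every
$p'\ne p$ with $e_{p'}\ne0$. If $f$ solves~\eqref{eq:key}, then the choice
$\tilde f=B$ gives $e_pf(p)B(p)=B(p)$. Conversely, if $e_p\ne0$, then
$p\in\LL$. Hence $B\in P_{\tau,\vartheta-1}$, and $f=B/(e_pB(p))$ is a
solution.
\end{IEEEproof}

\begin{figure}[t]
\hrule\vspace{1ex}\small
\textbf{Input:} Array $\Upsilon$ and set $\RR$ of erased positions.

\textbf{Steps:}
\begin{enumerate}
\item
If $\vartheta=0$, go to Step~3. Otherwise, compute $\sigma$
by~\eqref{eq:sigma}.
\item
For every $p\notin\RR$, solve~\eqref{eq:key}. If a solution $f$ is found and
$f(p)\ne0$, subtract $1/(v'_pf(p))$ from $\Upsilon_p$. Do not update
$\sigma$.
\item
Apply Lemma~\ref{lem:rank}, with the erasure marking, to the updated array
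$\Upsilon$. Let $E$ be the result.
\end{enumerate}
\textbf{Output:} The array with columns $\Upsilon_j-H_j^{-1}E_j$.
\vspace{1ex}\hrule
\caption{Decoding of all admissible error arrays for an alternant symbol
code.}
\label{fig:main}
\end{figure}

\begin{theorem}
\label{thm:main}
Let $\code$ and the symbol code be GRS or alternant codes with designed
distances $d$ and $\delta$. Then every combination of errors and erasures
in the range~\eqref{eq:range} can be corrected deterministically, using
$(mn)^{O(1)}$ operations in a field that contains the locators and
multipliers of both codes.
\end{theorem}

\begin{IEEEproof}
Use the algorithm in Fig.~\ref{fig:main}. By Lemma~\ref{lem:key}, after
Step~2 all non-erased entries outside the columns of $\JJ$ are correct. The
erasure marking then has no uncovered columns, so Step~3 succeeds. Step~2
solves at most $mn$ linear systems, which share one coefficient matrix with
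$O(d\delta)=O(mn)$ rows and columns.
\end{IEEEproof}

\subsection{Quasi-Linear-Time Decoding Algorithm}
\label{sec:fast}

When all parameters are proportional to $n$, the system~\eqref{eq:key} has
$\Theta(n^2)$ unknowns. We will first remove all errors that lie off a
certain curve of bounded $y$-degree. The following lemma, which is proved in
Appendix~\ref{app:projection}, then reduces the number of unknowns to
$O(n)$.

\begin{lemma}
\label{lem:projection}
Let $\tau\ge1$, $a\le\tau/2$, and $k\le h$, and let $g\in P_{a,k}$ be
nonzero with no nonconstant factor in $F[x]$. Let $\pi_h$ send a polynomial
$f$ of $y$-degree at most $h$ to the class of $(f(\alpha_j,y))_j$ in
\begin{align*}
M=\bigoplus_j\;P_{0,h}\big/g(\alpha_j,y)P_{0,h-k} \; .
\end{align*}
Let $u_1,\ldots,u_K\in P_{0,h}$ be independent and uniformly distributed,
where $K\ge k+4nk/\tau$. Then, with probability at least $1-nk/|F|$,
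\begin{align*}
\pi_h\bigl(P_\tau u_1+\cdots+P_\tau u_K\bigr)=\pi_h(P_{\tau,h}) \; .
\end{align*}
\end{lemma}

\begin{theorem}
\label{thm:fast}
Let $\code$ be a GRS code, let $\Hin=(v_p\beta_p^h)_{0\le h<m,\,p}$, and let
$\delta=m+1$. Suppose that $m=O(n)$ and $d-\rho=\Omega(n)$. Then every
combination of errors and erasures in the range~\eqref{eq:range} can be
corrected by a randomized algorithm that never errs and performs $\tO(n^2)$
operations in $F$ in expectation.
\end{theorem}

\begin{IEEEproof}
We may assume that $n$ is large and, after a quadratic extension, that
$|F|\ge n^2$. Since answers can be verified, it suffices to give an
algorithm of cost $\tO(n^2)$ that succeeds with probability $1-O(1/n)$.

At size $O(n)$, the following tasks cost $\tO(n)$ each: multiplying a vector
by a Vandermonde matrix, its transpose, or their inverses, and
error--erasure decoding of a GRS code (see~\cite{vzGG}). The same holds for
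finding a solution or a kernel vector of a linear system that consists of
$O(1)$ Hankel blocks~\cite{KN}. In particular, $\sigma$ is computed in
$\tO(n^2)$ operations. So is Step~3 in Fig.~\ref{fig:main}, if we take $m$
columns of $\Hin$ as the basis in Lemma~\ref{lem:rank}. It therefore remains
to find an array that agrees with $(e_p)$ outside the columns of $\JJ$.

Let $a=\lfloor\tau^2/(40n)\rfloor$, so that $a=\Theta(n)$ and
$a\le\tau/2$. A GRS code of length $n$ and redundancy $r=2\tau+1-a$ has
Johnson radius at least
\begin{align*}
\frac r2+\frac{r^2}{8n}\ge\tau+2a+\Omega(n) \; .
\end{align*}
Hence it can be list decoded from $\tau+2a$ errors with list size $O(1)$, in
$\tO(n^2)$ operations~\cite{GS,Alekhnovich}. We use this as follows.
\begin{itemize}
\item[($*$)]
Suppose that an array with $O(n)$ rows has at most $\tau+2a$ nonzero
columns, and that we know the first $r$ syndromes of each row. A random
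combination of the rows is nonzero in all these columns with probability
$1-O(1/n)$. List decode this combination, and erasure decode all rows on
each resulting support. This gives $O(1)$ candidates, one of which is the
array, at cost $\tO(n^2)$.
\end{itemize}
We continue with every candidate, and analyze only the correct one.

Suppose first that $\LL$ meets at most $2a$ columns. Apply ($*$) to the
array with entries $\sum_{p\text{ in column }j}e_p\beta_p^h$,
$0\le h<2\vartheta$. GRS decoding of each column then gives $e_p$ outside
the columns of $\JJ$, as required. The algorithm always tries this first.
So we may assume that $\vartheta>2a$ and that no column contains more than
$\vartheta-2a$ elements of $\LL$.

\emph{Step~1: Finding a curve.}
Let
\begin{align*}
b=\lceil2\vartheta/a\rceil \; ,\qquad
k=\lceil(\tau+a+1)b/a\rceil \; .
\end{align*}
Both are $O(1)$, and so $k\le a$. Choose
$u_1,\ldots,u_b\in P_{0,\vartheta-1}$ at random, and find a nonzero
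$g\in P_{a,k}$ such that
\begin{align}
\label{eq:curve}
\sigma(g\,x^iu_l)=0 \; ,\quad 0\le i\le\tau+a \; ,\quad 1\le l\le b \; .
\end{align}
This system has more unknowns than equations, and it consists of $O(1)$
Hankel blocks.

Call a column \emph{heavy} if it contains more than $b$ elements of $\LL$.
There are at most $a/2$ heavy columns. Let $A(x)$ be the product of
$x-\alpha_j$ over them, and let $\LL_0$ be the part of $\LL$ outside them.

We claim that, with probability at least $1-\vartheta/|F|$, the polynomials
$x^iu_l$ with $i\le a/2$ span all functions on $\LL_0$. By the
Schwartz--Zippel lemma, applied to a minor of order $|\LL_0|$, it suffices
to exhibit one good choice of the $u_l$. List $\LL_0$ column by column, and
color it cyclically with $b$ colors. Each color class has at most
$\lceil\vartheta/b\rceil\le\lfloor a/2\rfloor+1$ elements, and they lie in
distinct columns. The $\beta_p$ are distinct and $|\LL_0|\le\vartheta$, so
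we can let $u_l$ restrict on $\LL_0$ to the indicator of class $l$.
Interpolation in $x$ within each class proves the claim.

For $p\in\LL_0$, let $f$ be a combination of these polynomials that
restricts on $\LL_0$ to the indicator of $p$. By~\eqref{eq:curve},
\begin{align*}
0=\sigma(g\Lambda Af)=e_p\,g(p)\Lambda(\alpha_p)A(\alpha_p) \; ,
\end{align*}
so $g(p)=0$. Now divide $g$ by its largest factor in $F[x]$, which has
degree at most $a$. The new $g$ vanishes on $\LL$ except in at most $3a/2$
columns, and it has at most $k$ zeros in each column.

\emph{Step~2: Removing the errors off the curve.}
The array with entries
\begin{align}
\label{eq:off}
\sum_{p\text{ in column }j}e_p\,g(p)\beta_p^h \; ,
\quad 0\le h<2\vartheta-k \; ,
\end{align}
has at most $\tau+2a$ nonzero columns. Its row syndromes $\sigma(x^iy^hg)$,
$i<r$, are known, so ($*$) recovers it.

Column $j$ of this array is a syndrome with respect to a GRS parity-check
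matrix with $2\vartheta-k$ rows. The coordinates are the positions in column
$j$ with $g(p)\ne0$, and there are at least $m-k\ge2\vartheta-k$ of them.
Decode this syndrome up to weight $\vartheta-2a\le(2\vartheta-k)/2$. For
$j\notin\JJ$, the result is the true value of $e_p$ at each of these
positions. If decoding fails, take any vector on these positions with the
given syndrome.

Subtract the results from $(e_p)$, and update $\sigma$. All the
sums~\eqref{eq:off} are now zero. Outside the columns of $\JJ$, the new
$(e_p)$ is supported on $\{p\in\LL:g(p)=0\}$, so Lemma~\ref{lem:key}
applies to it.

\emph{Step~3: Decoding on the curve.}
We have to solve~\eqref{eq:key} only for the at most $kn$ positions with
$g(p)=0$. At such a position, $f(p)$ and $\tilde f(p)$ depend only on
$\pi_{\vartheta-1}(f)$ and $\pi_\vartheta(\tilde f)$. So does
$\sigma(f\tilde f)$, because the sums~\eqref{eq:off} vanish. By
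Lemma~\ref{lem:projection}, we may therefore restrict $f$ and $\tilde f$ to
spaces $\sum_lP_\tau u_l$ and $\sum_lP_\tau\tilde u_l$, each defined by
$O(1)$ fresh random polynomials in $y$. With probability $1-O(1/n)$, this
changes neither solvability nor the value $f(p)$. The restricted system
consists of $O(1)$ Hankel blocks, with entries
$\sigma(x^{i+i'}u_l\tilde u_{l'})$. Solving it for $O(n)$ right-hand sides
costs $\tO(n^2)$. We add the values found to those subtracted in Step~2, and
obtain the original $e_p$ outside the columns of $\JJ$.
\end{IEEEproof}

\section{Decoding for Arbitrary Symbol Codes}
\label{sec:arbitrary}

We now assume only that $\Hin$ has properties (a) and (b).
Section~\ref{sec:greedy} shows that $\tau$ symbol errors can still be
corrected efficiently. Section~\ref{sec:hard} shows that
$\tau^{1+\epsilon}$ cannot, unless $\mathrm{NP}=\mathrm{RP}$.

\subsection{Decoding without a Decoder for the Symbol Code}
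\label{sec:greedy}

Assume for now that $|\LL|\le\tau$. Let $V\subseteq F^m$ be spanned by the
columns of $E$ and the erasure marks. Modulo the erasure marks, $E$ has at
most $2\tau$ nonzero columns. By the invertibility of Vandermonde matrices,
$V$ is thus also spanned by the erasure marks and
$S(1),\ldots,S(x^{2\tau})$. Hence $V$ is known. A marking with $K$ marks in
$V$ and $u$ uncovered columns satisfies the hypothesis of
Lemma~\ref{lem:rank} if it includes the erasure marks and
\begin{align}
\label{eq:good}
2u\le\dim V-K \; .
\end{align}

For $\bm z\in F^m$, let $\wt_j(\bm z)$ be the number of nonzero entries of
$H_j^{-1}\bm z$ at the non-erased positions of column $j$. We call finite
sets $\Omega_j\subseteq V$ \emph{candidate sets} if, for each
$j\notin\JJ$, the vector $E_j$ is a linear combination of vectors
$\bm z\in\Omega_j$ with $\wt_j(\bm z)\le\wt_j(E_j)$.

\begin{lemma}
\label{lem:greedy}
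Given candidate sets, $E$ can be found in time polynomial in $mn$ and in
their total size.
\end{lemma}

\begin{IEEEproof}
Start with the erasure marking. In round $i=1,2,\ldots$, consider the pairs
$(j,\bm z)$ such that $\bm z\in\Omega_j$ is outside the span of the marks of
column $j$. Select one that minimizes $\wt_j(\bm z)$, and call the minimum
$\omega_i$. If $\bm z$ is outside the span of all the marks, add it as a
mark of column $j$. Otherwise, stop. We show that one of the markings
encountered satisfies~\eqref{eq:good}. It then suffices to try
Lemma~\ref{lem:rank} on each of them.

If at some point no pair is available, then no column is uncovered,
and~\eqref{eq:good} holds. So suppose that we stop in round $s+1$. Then
$\varrho+s\le\dim V$ and
$0=:\omega_0\le\omega_1\le\cdots\le\omega_{s+1}$.

Take the linear dependence between the last selected vector and the marks,
and group its terms by columns. This gives $\sum_j\bm z_j=\bm0$, where
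$\bm z_j\ne\bm0$ for the last selected column. The array
$(H_j^{-1}\bm z_j)_j$ is thus a nonzero word of the symbol code, and its
weight is at most $\varrho+\sum_i\omega_i$. Therefore
\begin{align*}
\sum_{i=0}^s(\omega_{i+1}-\omega_i)(s+1-i)
=\sum_{i=1}^{s+1}\omega_i\ge\delta-\varrho>2|\LL| \; .
\end{align*}
Let $u_i$ be the number of uncovered columns after $i$ rounds. The sets of
these columns shrink as $i$ grows. By the definition of candidate sets,
every column that is uncovered after $i$ rounds has
$\wt_j(E_j)\ge\omega_{i+1}$. Hence
\begin{align*}
|\LL|=\sum_{j\notin\JJ}\wt_j(E_j)
\ge\sum_{i=0}^s(\omega_{i+1}-\omega_i)u_i \; .
\end{align*}
By the last two displays, some $i$ satisfies
$2u_i\le s-i\le\dim V-(\varrho+i)$, which is~\eqref{eq:good}.
\end{IEEEproof}

\begin{lemma}
\label{lem:candidates}
If $\tau\ge1$, $|\LL|\le\tau$, and $\dim V<\delta-1$, then candidate sets
can be computed in polynomial time.
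\end{lemma}

\begin{IEEEproof}
The vectors $\bm h_p$ that lie in $V$ are linearly independent, since a
minimal dependent set of them would have at most $\dim V+1\le\delta-1$
elements. Take them as marks, each assigned to its own column. They include
the erasure marks. If $p$ is the only element of $\LL$ in its column, then
$\bm h_p\in V$. So each uncovered column contains at least two elements of
$\LL$, and there are at most $\tau/2$ such columns.

Change the basis of $F^m$ so that the marks are unit vectors. Let $D(x)$ be
the diagonal matrix with entry $x-\alpha_p$ in the coordinate of the mark
$\bm h_p$, and entry $1$ in the other coordinates. The kernel of
$D(\alpha_j)$ is spanned by the marks of column $j$. Hence the array $E'$
with columns $E'_j=D(\alpha_j)E_j$ has at most $t=\lfloor3\tau/2\rfloor$
nonzero columns. Let $a=2\tau-t\ge\tau/2$, and define spaces of row vectors
\begin{align*}
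G_i=\bigl\{\bm g\in(P_i)^m:\bm g(\alpha_j)E'_j=0
\text{ for all }j\bigr\} \; .
\end{align*}
A vector of weight at most $t$ is zero if its first $t$ syndromes are zero.
Thus $G_a$ is defined by the equations
\begin{align*}
\sum_j\alpha_j^l\,\bm g(\alpha_j)D(\alpha_j)E_j=0 \; ,\quad 0\le l<t \; .
\end{align*}
The polynomials here have degree at most $(t-1)+a+1=2\tau$, so $G_a$ can be
computed from $S$.

The codimension $\kappa_i$ of $G_i$ in $(P_i)^m$ is the dimension of
$R+RX+\cdots+RX^i$, where $R$ is the row span of $E'$ and
$X=\mathrm{diag}(\alpha_j)$. Multiplication by $X$ maps each successive
quotient of this chain onto the next one. So, with $\kappa_{-1}=0$, the
differences $\kappa_i-\kappa_{i-1}$ do not increase, and
\begin{align*}
\kappa_a-\kappa_{a-1}\le\frac{\kappa_a}{a+1}\le\frac t{a+1}<3 \; .
\end{align*}
If $\bm g\in G_a$ vanishes at $\alpha_j$, then $\bm g/(x-\alpha_j)$
satisfies all the conditions that define $G_{a-1}$, except possibly the one
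at $j$. The vectors $\bm g(\alpha_j)$, $\bm g\in G_a$, therefore form a
space of dimension at least $\dim G_a-\dim G_{a-1}-1\ge m-3$. It follows
that
\begin{align*}
Z_j=\bigl\{\bm z\in V:\bm g(\alpha_j)D(\alpha_j)\bm z=0
\text{ for all }\bm g\in G_a\bigr\}
\end{align*}
contains $E_j$ and the marks of column $j$, and has dimension at most $3$
modulo these marks.

Consequently, $H_j^{-1}Z_j$ is the direct sum of a coordinate subspace and a
code of dimension at most $3$ on the remaining coordinates. A word of
inclusion-minimal support in that code is determined, up to a scalar, by at
most two of its zero coordinates. So we can list the $O(m^2)$ vectors of
minimal support in $H_j^{-1}Z_j$, up to scalars. Let $\Omega_j$ be their
image under $H_j$. Every word of a linear code is a combination of words of
minimal support whose supports lie in its own. Hence the $\Omega_j$ are
candidate sets.
\end{IEEEproof}

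\begin{theorem}
\label{thm:arbitrary}
Let $\code$ be a GRS code, and let $\Hin$ be any matrix with properties (a)
and (b). Then every admissible error array can be corrected
deterministically, using
\begin{align*}
(mn)^{O(1)+\max\{0,\,\vartheta-\tau\}}
\end{align*}
operations in $F$. In particular, the entire range~\eqref{eq:range} is
decodable in polynomial time if $\delta-\varrho\le d-\rho+O(1)$.
\end{theorem}

\begin{IEEEproof}
Suppose that $|\LL|\le\tau$. If $\tau=0$ or $\dim V\ge\delta-1$, then the
erasure marking satisfies~\eqref{eq:good}. Otherwise, apply
Lemmas~\ref{lem:candidates} and~\ref{lem:greedy}.

If $\vartheta>\tau$, try every set of at most $\vartheta-\tau$ positions as
additional symbol erasures. One of these sets is a subset of $\LL$ that
leaves at most $\tau$ symbol errors. Erasing it preserves the inequality
$2|\LL|+\varrho\le\delta-1$.
\end{IEEEproof}

\subsection{Hardness of the General Case}
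\label{sec:hard}

A \emph{symbol oracle} receives a vector in $F^m$. It returns the unique
word of weight at most $(\delta-1)/2$ that has this syndrome with respect to
$\Hin$, or reports that there is none. Since $\code$ is a GRS code, an
algorithm with this oracle can decode both constituents of $\Code$.

Our reduction uses a code that hides a light codeword, and yet can be
decoded modulo that codeword. The following lemma is proved in
Appendix~\ref{app:gadget}.

\begin{lemma}
\label{lem:gadget}
Suppose that a system of homogeneous quadratic equations over $\GF(2)$ has
exactly one nonzero solution $\bm a$, and that $a_0=1$. From the system, one
can construct in polynomial time a binary linear code $D$ of length $N$ and
a linear map $\psi$ on $D$, such that some $\bm c\in D$, of weight $W$, has
the following properties.
\begin{itemize}
\item[(i)] $\psi(\bm c)=\bm a$.
\item[(ii)] Every other nonzero word of $D$ has weight at least $25W$.
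\item[(iii)] Given $W$ and a word within distance $4W$ of some $T\in D$, one
can find in polynomial time either $\bm a$ or one of the words $T$ and
$T+\bm c$.
\end{itemize}
\end{lemma}

\begin{theorem}
\label{thm:hard}
Fix $\epsilon>0$. Consider the codes $(\code,\Hin)$ in which $\code$ is a
GRS code, $q=(mn)^{O(1)}$ is a power of $2$, and
$\delta\le d^{1+\epsilon}$. Suppose that a randomized polynomial-time
algorithm, given such a code and a symbol oracle, corrects every admissible
error array without erasures with probability at least $1/2$. Then
$\mathrm{NP}=\mathrm{RP}$.
\end{theorem}

\begin{IEEEproof}
By the theorem of Valiant and Vazirani~\cite{VV}, it suffices to find, in
randomized polynomial time, the satisfying assignment of a formula that has
exactly one. Let the formula have $\nu$ variables.

\emph{Step~1: The block error locations.}
Let $t$ be the least power of $2$ above $2\nu$, and identify $\GF(t^2)$ with
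the plane over $\GF(t)$. Regard the satisfying assignment as the
coefficients of a polynomial of degree less than $\nu$. Let
$Q\subset\GF(t^2)$ be the graph of this polynomial, and let
$\lambda(x)=\prod_{\xi\in Q}(x-\xi)$. As $|Q|=t>\sqrt{2t\nu}$, the
Guruswami--Sudan algorithm~\cite{GS} recovers the assignment from any set of
at most $2t$ points that contains~$Q$.

Take a circuit of polynomial size that evaluates the formula and computes
the bits of $\lambda$ from the assignment. Introduce a variable $a_i$ for
each input and each gate, and a homogenizing variable $a_0$. Impose the gate
equations, acceptance, and the equations $a_0a_i=a_i^2$. This system has
exactly one nonzero solution, and we apply Lemma~\ref{lem:gadget} to it. We
may assume that $W$ is known, by trying all $W\le N$.

Let $s\ge1$ be least such that $\tau=t^{2s-1}$ satisfies
$\tau^\epsilon\ge2N$. Let $\mathrm{Tr}(x)$ be the trace polynomial from
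$\GF(t^{2s})$ to $\GF(t^2)$, and put
\begin{align*}
\Lambda(x)=\lambda(\mathrm{Tr}(x)) \; .
\end{align*}
This polynomial has degree $\tau$ and has $\tau$ distinct roots in
$\GF(t^{2s})$, which form $t$ fibers of the trace. A nonzero polynomial in
$P_{2\tau}$ vanishes on at most $2t$ complete fibers. Hence \emph{any
nonzero multiple of $\Lambda$ in $P_{2\tau}$ reveals the assignment}.

\emph{Step~2: The code.}
Set
\begin{align*}
n=t^{2s}+2\tau \; ,\quad d=2\tau+2 \; ,\quad
\vartheta=2\tau W \; ,
\end{align*}
and $\delta=2\vartheta+1\le d^{1+\epsilon}$. The height $m$ will be at most
$m_0=2\tau(N+1)+1+2\vartheta$. Let $F$ be the least extension of
$\GF(t^{2s})$ with more than $m_0n$ elements. The locators of $\code$ are
the elements of $\GF(t^{2s})$ and a set $A$ of $2\tau$ further elements.

Let $D_F$ be the $F$-span of $D$. By (i), we can compute an $F$-linear map
$\ell:D_F\to P_\tau$ with $\ell(\bm c)=\Lambda$. Let $D^+$ be the code of
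$N\times2\tau$ arrays $(T(\alpha))_{\alpha\in A}$, where
$T(x)=\sum_{i\le\tau}T_ix^i$ and $T_i\in D_F$. On $D^+$, define
\begin{align*}
\chi(T)=\sum_ix^i\ell(T_i)\in P_{2\tau} \; .
\end{align*}
Then $\chi(f\bm c)=f\Lambda$ for all $f\in P_\tau$. Extend $\chi$ linearly
to all $N\times2\tau$ arrays. Let $G$ be the matrix obtained by stacking a
full-rank parity-check matrix of $D^+$ on the matrix of $\chi$, and let $r$
be its number of rows.

A nonzero $T\in\ker G$ lies in $D^+$ and is not of the form $f\bm c$. Modulo
$F\bm c$, it is thus a nonzero polynomial of degree at most $\tau$, and so
$T(\alpha)\notin F\bm c$ for at least $\tau$ elements $\alpha\in A$. Expand
such a $T(\alpha)$ in a basis of $F$ over $\GF(2)$. One of the components is
a word of $D$ other than $\bm0$ and $\bm c$. By (ii), the weight of $T$ is
at least $25W\tau>2\vartheta$.

Let $m=r+2\vartheta$. In each column whose locator is in $A$, call $N$
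positions \emph{active}, and let $G_j$ be the corresponding block of $G$.
For the other columns, $G_j$ is empty. No nonzero word of $D^+$ is supported
on one column, so $G_j$ has full column rank. Put
\begin{align*}
H_j=\begin{pmatrix}G_j&X_j\\0&Y_j\end{pmatrix} \; ,
\end{align*}
where $(Y_0\,|\,\cdots\,|\,Y_{n-1})$ is a Vandermonde matrix with
$2\vartheta$ rows and distinct locators. We have
$\dim\ker Y_j=r-\rank(G_j)$. Choose $X_j$ to map $\ker Y_j$ isomorphically
onto a complement of the column span of $G_j$. Then $H_j$ is invertible,
which is (b). A word of weight at most $2\vartheta$ in $\ker\Hin$ vanishes
at the inactive positions, because of the Vandermonde rows. It then lies in
$\ker G$, and so it is zero. This proves (a).

\emph{Step~3: The received array.}
Split vectors in $F^m$ into three parts, corresponding to the checks of
$D^+$, to $\chi$, and to the $Y_j$. By linear algebra, find $\Upsilon$ whose
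syndrome is
\begin{align*}
S(f)=(\bm0,f,\bm0) \; ,\quad f\in P_{2\tau} \; .
\end{align*}
Let $\EE'$ equal $\bm c/\Lambda(\alpha)$ at the active positions of the
column with locator $\alpha\in A$, and zero elsewhere. It has weight
$\vartheta$. For $f\in P_\tau$, its syndrome at $f\Lambda$ is
$(\bm0,\chi(f\bm c),\bm0)=S(f\Lambda)$. So the syndrome of $\Upsilon-\EE'$
vanishes on $\Lambda P_\tau$. It is therefore the syndrome of an array
supported on the $\tau$ columns whose locators are the roots of $\Lambda$.
Thus $\Upsilon$ is a codeword plus an admissible array, and this array
agrees with $\EE'$ on the columns of $A$. Decoding $\Upsilon$ yields
$\bm c$, and hence the assignment.

\emph{Step~4: Simulating the oracle.}
Suppose that a query is the syndrome of a word of weight at most
$\vartheta$. GRS decoding of its third part recovers this word at the
inactive positions. We then know $G\bm e$, where $\bm e$ is the active part
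of the word. By linear algebra, we find an array $\bm e+T$ with
$T\in\ker G$.

Decode each row of this array in the Reed--Solomon code of length $2\tau$
and distance $\tau$, replacing the row by zero on failure. The resulting
polynomial agrees with $T(x)$ in all but at most $2\vartheta/\tau=4W$ rows.
Apply (iii) to each binary component of each of its coefficients. We obtain
either $\bm a$, or $T+f\bm c$ for some $f\in P_\tau$. In the second case,
compute $\chi(T+f\bm c)=f\Lambda$. If this is nonzero, it reveals the
assignment by Step~1. If it is zero, then we have found $T$, and hence
$\bm e$.

Run this procedure on every query and check its outcome. If it gives the
satisfying assignment, stop. If it gives a word of weight at most
$\vartheta$ with the queried syndrome, return that word. Otherwise, report
that there is none, which is correct by the argument above. So either the
assignment is found during the simulation, or all queries are answered
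correctly and Step~3 applies.
\end{IEEEproof}

\begin{remark}
Theorems~\ref{thm:arbitrary} and~\ref{thm:hard} determine the largest
exponent of $d$ up to which arbitrary symbol codes can be handled in
polynomial time. They do not decide intermediate ranges such as
$\delta=2d$.
\end{remark}

\appendices

\section{Proof of Lemma~\ref{lem:projection}}
\label{app:projection}

The space $M$ has dimension $nk$. It is an $F[x]$-module, with $x$ acting as
$\alpha_j$ on summand $j$, and $\pi=\pi_h$ is $F[x]$-linear. The conclusion
holds whenever a suitable minor, of degree at most $nk$ in the coefficients
of the $u_i$, is nonzero. By the Schwartz--Zippel lemma, it suffices to find
one good choice of at most $K$ polynomials $u_i$ over the algebraic closure
of $F$. We work over that field.

We regard elements of $P_i$ as binary forms of degree $i$. A nonzero element
then has $i$ zeros on the projective line, counted with multiplicity. The
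Taylor coefficient of order $l$ at infinity is the coefficient of $x^{i-l}$.
Let $\ell=\lfloor\tau/4\rfloor$. Call a linear functional on $P_\tau$
\emph{short} if it vanishes on $\lambda P_{\tau-\ell}$ for some nonzero
$\lambda\in P_\ell$. For $\gamma$ in the dual space $M^*$ and
$u\in P_{0,h}$, define
\begin{align*}
s_{\gamma,u}(f)=\gamma(\pi(fu)) \; ,\quad f\in P_\tau \; .
\end{align*}

\emph{Step~1: Making all remaining functionals short.}
Choose pairs $(\gamma_1,u_1),(\gamma_2,u_2),\ldots$ for as long as possible,
such that $s_{\gamma_i,u_l}=0$ for $l<i$ and $s_{\gamma_i,u_i}$ is not
short. Consider the block matrix whose block $(i,l)$ is
\begin{align*}
\bigl(\gamma_i(x^\mu\cdot\pi(x^\nu u_l))\bigr)
_{0\le\mu\le\ell,\;0\le\nu\le\tau-\ell} \; .
\end{align*}
It is block triangular, and each diagonal block has full row rank $\ell+1$.
It also factors through $M$. So the process ends after at most
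$nk/(\ell+1)\le4nk/\tau$ pairs. Let $U=\pi(\sum_iP_\tau u_i)$, and let
$U^\perp\subseteq M^*$ be its annihilator. Then $s_{\gamma,u}$ is short for
all $\gamma\in U^\perp$ and all $u\in P_{0,h}$.

\emph{Step~2: A common $\lambda$.}
A functional that vanishes on $\lambda P_{\tau-\ell}$ is a linear
combination of Taylor coefficients at the zeros of $\lambda$, of orders less
than the multiplicities. By Hermite interpolation, the Taylor coefficients
that belong in this way to any three forms $\lambda\in P_\ell$ are linearly
independent on $P_\tau$, because $3\ell\le\tau$. Hence the expansion of a
short functional is unique, and expansions add when two functionals and
their sum are all short.

It follows that the expansion of $s_{\gamma,u}$ is bilinear in
$(\gamma,u)\in U^\perp\times P_{0,h}$. So only finitely many Taylor
coefficients occur, each multiplied by a nonzero bilinear form. As the field
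is infinite, all these forms are nonzero at some pair $(\gamma,u)$. The form
$\lambda$ of that pair then serves for all pairs. Equivalently,
\begin{align}
\label{eq:lambda}
\pi(\lambda P_{\tau-\ell,h})\subseteq U \; .
\end{align}

\emph{Step~3: The zeros of $\lambda$.}
Let $a'=\deg_xg$, and let $g(\infty,y)$ be the coefficient of $x^{a'}$. Then
$g(\xi,y)\ne0$ at every point $\xi$ of the projective line. Choose
$u'_1,\ldots,u'_k\in P_{0,h}$ that span a complement of $g(\xi,y)P_{0,h-k}$
for each of the finitely many zeros $\xi$ of $\lambda$. We claim that
\begin{align}
\label{eq:decomposition}
P_{\tau,h}=\lambda P_{\tau-\ell,h}+gP_{\tau-a',h-k}
+\sum_iP_\tau u'_i \; .
\end{align}
Indeed, at each zero $\xi$, the polynomials
$u'_1,\ldots,u'_k,g,gy,\ldots,gy^{h-k}$ specialize to a basis of $P_{0,h}$.
So any $f\in P_{\tau,h}$ is a combination of them, with coefficients that
are power series at $\xi$. Since $\tau-a'\ge\ell$, Hermite interpolation
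gives forms of degree $\tau$ (for the $u'_i$) and $\tau-a'$ (for the $gy^l$)
that agree with these series at every $\xi$, up to its multiplicity in
$\lambda$. The resulting combination differs from $f$ by a multiple of
$\lambda$. This proves~\eqref{eq:decomposition}.

The middle summand in~\eqref{eq:decomposition} lies in $\ker\pi$.
By~\eqref{eq:lambda}, the $u_i$ and the $u'_i$ together are a good choice.
\hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:gadget}}
\label{app:gadget}

\emph{Step~1: A constant gap} (following~\cite{AK,BGLR}).
Concatenate a Reed--Solomon code of small constant rate with a Hadamard
code. This gives an injective linear encoding $\bm a\mapsto B\bm a$ of
polynomial length, whose nonzero weights lie between the designed distance
$\Delta$ and $1.003\Delta$. Let $C_0$ consist of the matrices
$BXB^{\mathsf T}$, where $X$ is symmetric and satisfies the given equations
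with $a_ia_l$ replaced by $X_{i,l}$.

The only word of rank one in $C_0$ is $\bm c_0=(B\bm a)^{\otimes2}$. Its
weight is $w_0\le(1.003\Delta)^2$. A word of larger rank has two independent
columns, and hence at least $3\Delta/2$ nonzero rows. Its weight is thus at
least $3\Delta^2/2\ge1.4w_0$. Call a coordinate of $C_0$ \emph{outer} if
$\bm c_0$ vanishes there. Every word of $C_0$ other than $\bm0$ and
$\bm c_0$ is nonzero in at least $0.4w_0$ outer coordinates.

\emph{Step~2: Enlarging the gap.}
Let $C$ consist of the symmetric tensors in $C_0^{\otimes63}$. It contains
$\bm c_1=\bm c_0^{\otimes63}$, of weight $w=w_0^{63}$. We show that every
other nonzero $T\in C$ has weight at least $25w$.

Let $u$ be the largest number of outer indexes in a nonzero entry of $T$. If
$u=0$, then every axis-parallel line of $T$ is $\bm0$ or $\bm c_0$, and so
$T=\bm c_1$. Otherwise, start from a nonzero entry whose first $u$ indexes
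are outer, and vary the indexes one at a time through nonzero entries. Each
of the first $u$ indexes has at least $1.4w_0$ choices, of which at least
$0.4w_0$ are outer. Each later index has at least $w_0$ choices, and by the
maximality of $u$, none of them is outer if the first $u$ indexes are. By
symmetry, the same holds for any $u$ of the $63$ indexes. So the weight of
$T$ is at least
\begin{align*}
\max\Bigl\{1.4^u,\;\binom{63}{u}0.4^u\Bigr\}\cdot w \; .
\end{align*}
The first term exceeds $25$ for $u\ge10$, and the second does for
$1\le u\le9$.

The code $C$ is contained in the $126$-fold product of the code generated by
$B$. Repeated GMD decoding~\cite{Forney,ReddyRobinson} corrects fewer than
$\Delta^{126}/2$ errors in this product in polynomial time. As
$1.003^{126}<3/2$, we can correct up to $w/3$ errors in $C$.

\emph{Step~3: The code $D$.}
Let $D=C\otimes C$, $\bm c=\bm c_1\otimes\bm c_1$, and $W=w^2$. Applying a
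left inverse of $B$ in every factor maps $\bm c$ to $\bm a^{\otimes252}$,
whose entry $(0,\ldots,0,i)$ is $a_i$. This gives (i). In the same way,
$\bm a$ can be computed from $\bm c_1$. A nonzero word of $D$ other than
$\bm c$ has a row or a column outside $\{\bm0,\bm c_1\}$. So it has at least
$25w$ nonzero lines in the other direction, which gives (ii).

For (iii), let $Y$ be within distance $4w^2$ of $T\in D$. Call a row or a
column \emph{heavy} if it has more than $w/3$ errors. There are fewer than
$12w$ heavy rows and fewer than $12w$ heavy columns. Let $Y'$ be obtained by
decoding every column of $Y$ in $C$, and $Y''$ by decoding every row of $Y$,
with output $\bm0$ on failure. Let $I$ be the set of columns in which $Y'$
and $Y''$ differ in at least $12w$ entries.

The array $Y''$ is correct outside the heavy rows, so all columns in $I$ are
heavy. A column of $Y'-T$ other than $\bm0$ and $\bm c_1$ has weight at
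least $25w$, so it belongs to $I$. Hence, on the columns outside $I$,
\begin{align*}
Y'=T+\bm c_1\bm b^{\mathsf T} \; ,
\end{align*}
where $\bm b$ is supported on heavy columns. There are three cases, which
are told apart by linear algebra.

\emph{Case~1: $C$ has a nonzero word supported on $I$.} Since $|I|<12w$,
this word is $\bm c_1$, and we obtain $\bm a$.

\emph{Case~2: Some row of $Y'$, restricted to the complement of $I$, does
not extend to a word of $C$.} Then $\bm b$ does not extend, and the rows
that fail are exactly those in the support of $\bm c_1$. Again we obtain
$\bm a$.

\emph{Case~3: Every row extends uniquely.} The extension of $\bm b$ is
supported on heavy columns, so it is $\bm0$ or $\bm c_1$. The extended rows
therefore form $T$ or $T+\bm c$.
\hfill$\blacksquare$

\end{document}
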